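\documentclass[11pt]{amsart}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lo}{\underline{\gamma}}
\newcommand{\up}{\overline{\gamma}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The Conjugacy Growth Rate of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated linear group of exponential growth. By a theorem of Breuillard, Cornulier, Lubotzky and Meiri, the number of conjugacy classes meeting a ball in $G$ also grows exponentially. We prove that it need not grow at the same rate as the ball: there is a polycyclic group $\Z^6\rtimes\Z^2\leqslant SL(7,\Z)$ whose conjugacy growth rate is strictly smaller than its growth rate for every finite generating set. Consequently, there is a closed $8$-manifold on which, for every Riemannian metric, the growth rate of the free homotopy classes of closed geodesics is smaller than the volume entropy. We also show that equality of the two rates can depend on the generating set, and that for a certain subgroup of $GL(5,\F_3(z))$ the conjugacy growth rate does not exist as a limit.
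\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group generated by a finite symmetric set $S$ containing the identity, so that $S^r$ is the ball of radius $r$. For $A\subseteq G$, let $c(A)$ denote the number of conjugacy classes of $G$ with a representative in $A$. The \textit{growth rate} and the \textit{lower} and \textit{upper conjugacy growth rates} of $G$ with respect to $S$ are
\[
\alpha_S=\lim_{r\to\infty}\frac{\log|S^r|}{r},\qquad
\lo_S=\liminf_{r\to\infty}\frac{\log c(S^r)}{r},\qquad
\up_S=\limsup_{r\to\infty}\frac{\log c(S^r)}{r}.
\]
Clearly $\lo_S\leq\up_S\leq\alpha_S$. Intuitively, a typical element of length $r$ should have few conjugates in $S^r$ besides its $r$ cyclic permutations, and so the three numbers should agree. This fails for some groups built by small cancellation methods, such as Osin's groups with two conjugacy classes \cite{Osin}; see also \cite{HO}. Guba and Sapir \cite{GS} suggested that in the familiar classes of groups, exponential growth should at least force exponential conjugacy growth. This was confirmed by Hull \cite{Hull} for polycyclic groups, by Breuillard and Cornulier \cite{BC} for soluble groups, and by Breuillard, Cornulier, Lubotzky and Meiri \cite[Theorem 1.1]{BCLM} for linear groups:

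\begin{thm}\label{BCLM}
Let $G$ be a finitely generated group that is soluble or linear, and is not virtually nilpotent. Then $\inf_S\lo_S>0$.
\end{thm}

Thus, for these groups, the three rates vanish together. This leaves open the following quantitative problem, which is the subject of this paper.

\begin{question}
Let $G$ be a finitely generated linear group. Does the conjugacy growth rate exist, i.e.\ is $\lo_S=\up_S$? Is it equal to $\alpha_S$?
\end{question}

There is a good deal of evidence for a positive answer. The three rates are equal for hyperbolic groups \cite{CK,AC}, for relatively hyperbolic groups \cite{GY}, and, with respect to standard generating sets, for many graph products \cite{CHM}, the lamplighter group \cite{Mercier} and the soluble Baumslag--Solitar groups \cite{CEH}. Ciobanu, Evetts and Ho \cite{CEH} put forward the equality as a conjecture for finitely presented groups, and asked whether equality for one generating set implies equality for all. Recently, answering a question of Ciobanu, Hermiller and Mercier \cite[p.~429]{CHM}, Ding and Yang \cite{DY} proved the equality for every acylindrically hyperbolic group and every finite generating set. In fact they showed that the \textit{conjugacy ratio} $c(S^r)/|S^r|$ is comparable to $1/r$ in these groups.

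For soluble groups, the closest work to ours is that of Guo \cite{Guo}. He showed that the conjugacy ratio of an abelian-by-cyclic group $K\rtimes\langle t\rangle$ of exponential growth is at most a constant times $(\log r)/r$, for generating sets made up of $t^{\pm1}$ and elements of $K$. His method is to produce many short conjugates of each element by cyclic permutation, and to show that the elements for which this fails are rare. The failure is governed by the periodic points of the automorphism of $K$ induced by $t$.

The aim of this paper is to answer both parts of the Question negatively. Our main examples also have the form $K\rtimes\langle t\rangle$, but we allow $K$ to be nilpotent, and arrange that the periodic points are not central in $K$. Conjugating by a periodic point then gives a second supply of short conjugates, and this supply is typically exponentially large.

We will write $f=\cO(g)$ or $f\ll g$ if $|f|$ is eventually bounded by a constant multiple of $g$, and $f=o(g)$ if $f/g\to0$. We write $g\sim h$ for conjugate elements, and $[n]_0$ for $\{0,\ldots,n\}$.

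Let $\theta=2+2\cos(2\pi/7)$. For $\lambda\in\{2,\theta\}$, put $R=\Z[\lambda,\lambda^{-1}]$ and
\begin{equation}\label{def_G}
G_\lambda=\left\{\begin{pmatrix}\lambda^m&k\lambda^m&y\\0&\lambda^m&x\\0&0&1\end{pmatrix}\;\middle|\; x,y\in R,\ m,k\in\Z\right\}\cong R^2\rtimes\Z^2 .
\end{equation}
Both groups are torsion-free, metabelian and finitely presented. The group $G_2\leqslant GL(3,\Q)$ is an ascending HNN extension of the Heisenberg group. The group $G_\theta\cong\Z^6\rtimes\Z^2$ is polycyclic, and its affine action on $\Z^6$ embeds it in $SL(7,\Z)$.

\begin{thm}\label{main_thm}
Let $\lambda\in\{2,\theta\}$. Then $\up_S<\alpha_S$ for every finite symmetric generating set $S$ of $G_\lambda$. Equivalently, the conjugacy ratio $c(S^r)/|S^r|$ tends to $0$ exponentially fast.
\end{thm}

In particular, the conjectured equality fails for polycyclic groups, and cannot be restored by a good choice of generators. The proof applies to Riemannian metrics as well as to word metrics. On a closed manifold of negative curvature, or of non-positive curvature and rank one, the free homotopy classes of closed geodesics grow at a rate equal to the volume entropy \cite{Margulis,Knieper}. In contrast, we have the following:

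\begin{cor}\label{manifold}
There is a bundle of $6$-tori over the $2$-torus such that, for every Riemannian metric on it, the number $n(r)$ of free homotopy classes containing a loop of length at most $r$ satisfies
\[
\limsup_{r\to\infty}\frac{\log n(r)}{r}<h_{\mathrm{vol}},
\]
where $h_{\mathrm{vol}}$ is the volume entropy of the metric.
\end{cor}

For a natural generating set of $G_2$ the rates can be computed exactly. This also settles the question about dependence on the generating set.

\begin{thm}\label{explicit}
\begin{enumerate}[(i)]
\item The group $G_2$ has a generating set $S$ with $\alpha_S=\log4$ and $\lo_S=\up_S=\log2$.
\item Let $F_2$ be the free group of rank $2$. The finitely presented linear group $G_2\times F_2$ has generating sets $\Sigma$ and $\Sigma'$ with $\up_\Sigma<\alpha_\Sigma$ and $\lo_{\Sigma'}=\alpha_{\Sigma'}$.
\end{enumerate}
\end{thm}

In positive characteristic, the number of conjugates supplied by the periodic points is sensitive to the arithmetic of the exponent of $t$. We use this to answer the first part of the Question.

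\begin{thm}\label{no_limit}
There is a soluble subgroup of $GL(5,\F_3(z))$ with a finite symmetric generating set $S$ such that
\[
\lo_S\leq130\log3\qquad\text{and}\qquad\up_S\geq135\log3 .
\]
\end{thm}

\begin{rem}
All of our examples have a non-trivial unipotent normal subgroup. We do not decide the Question for groups with semisimple Zariski closure, such as $SL(3,\Z)$, nor whether $\lo_S=\up_S$ always holds in characteristic $0$.
\end{rem}

Most of the work in Theorem \ref{main_thm} comes from allowing arbitrary generating sets, for which we have no description of the geodesics. We replace such a description by three known techniques. The first is the insertion of short words at a small proportion of the places along a path, as in Kesten's pattern theorem \cite{Kesten} and in the proofs of growth gaps in \cite{DY}. The second is the unfolding of a path at its highest point, due to Hammersley and Welsh \cite{HW}. The third is coarse differentiation, in the spirit of Eskin, Fisher and Whyte \cite{EFW}.

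The paper is organised in the following way. Section 2 collects the arithmetic of $R$ and describes conjugation by periodic points in $G_\lambda$. Section 3 contains the lemmas about paths. We prove Theorem \ref{main_thm} and Corollary \ref{manifold} in Section 4, and Theorem \ref{explicit} in Section 5. Finally, Section 6, which can be read independently, contains the proof of Theorem \ref{no_limit}.

\section{Abelian-by-$\Z^2$ groups}

In Sections 2--4 we fix $\lambda\in\{2,\theta\}$ and write $G=G_\lambda$.

\subsection{Some remarks on the ring $R$}
The number $\theta$ is a root of $X^3-5X^2+6X-1$, so it is a unit, and its Galois conjugates are approximately $3.247$, $1.555$ and $0.198$, the first being $\theta$ itself. The ring $\Z[\theta]=\Z[2\cos(2\pi/7)]$ is the ring of integers of a cyclic cubic field.

For a finite set $I\subseteq\Z$ we write
\[
P_I=\sum_{h\in I}\lambda^h .
\]
Since $\lambda\geq2$, distinct sets $I$ give distinct sums $P_I$. Given an interval $J\subseteq\mathbb{R}$ and $w\geq1$, let $R(J,w)$ be the set of sums $\sum_{h\in J\cap\Z}c_h\lambda^h$ with $c_h\in\Z$ and $\sum|c_h|\leq w$.

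\begin{lem}\label{boxes}
Let $H\geq0$ and $w\geq1$.
\begin{enumerate}[(i)]
\item We have $|R([0,H],w)|\ll(\lambda^Hw)^3$.
\item If an ideal $D$ of $R$ contains a non-zero element of $R([0,H],w)$, then $[R:D]\leq(\lambda^Hw)^3$.
\item For fixed $C\in\N$, we have $|R((-\infty,C],w)\cap R([-C,\infty),w)|\ll w^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\lambda=2$. The elements of $R([0,H],w)$ are integers of absolute value at most $2^Hw$, which gives (i) and (ii). The set in (iii) is contained in $2^{-C}\Z\cap[-2^Cw,2^Cw]$.

Suppose $\lambda=\theta$. The three real embeddings make $R$ a lattice in $\mathbb{R}^3$. Every Galois conjugate of an element $z\in R([0,H],w)$ has absolute value at most $\lambda^Hw$. This gives (i), and also (ii), since $[R:zR]$ is the absolute value of the norm of $z$. Now let $z$ lie in the set in (iii), and let $\sigma$ be an embedding. If $\sigma(\lambda)>1$, then the first description of $z$ gives $|\sigma(z)|\leq\sigma(\lambda)^Cw$. If $\sigma(\lambda)<1$, then the second gives $|\sigma(z)|\leq\sigma(\lambda)^{-C}w$. This proves (iii).
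\end{proof}

When $\lambda=\theta$ we need the following special case of a result of Corvaja and Zannier \cite[Proposition 2]{CZ}. It was applied to the periods of integer matrices in \cite{CRZ}, and our use of it is similar.

\begin{thm}\label{gcd}
Let $v,v'$ be multiplicatively independent units in the ring of integers of a number field. Then the norm of the ideal generated by $v^m-1$ and $v'^m-1$ is $e^{o(m)}$ as $m\to\infty$.
\end{thm}

For $m\geq1$, let $\nu_m$ be the index in $R$ of the additive subgroup $\Z+(\lambda^m-1)R$. We write $\tau(n)$ for the number of divisors of $n$, and recall that $\tau(n)=n^{o(1)}$.

\begin{lem}[The ring $R/(\lambda^m-1)$ has few ideals and is almost cyclic]\label{arith}
As $m\to\infty$, the number of ideals of $R$ containing $\lambda^m-1$ is $e^{o(m)}$, and $\nu_m=e^{o(m)}$. If $\lambda=2$, then $\nu_m=1$.
\end{lem}

\begin{proof}
If $\lambda=2$, then $R/(\lambda^m-1)=\Z/(2^m-1)$ and everything is clear. Let $\lambda=\theta$, and put $n=[R:(\theta^m-1)R]=e^{\cO(m)}$. An ideal containing $\theta^m-1$ divides $nR$, and $nR$ has at most $\tau(n)^3=e^{o(m)}$ ideal divisors.

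Let $\theta_0,\theta_1,\theta_2$ be the conjugates of $\theta$. Any two of them are multiplicatively independent. Indeed, a relation between $\theta_i$ and $\theta_j$, where $i\neq j$, gives $\log\theta_j=\rho\log\theta_i$ with $\rho\in\Q$. Applying to the relation the powers of the automorphism taking $\theta_i$ to $\theta_j$, we get $\rho^3=1$, and so $\theta_i=\theta_j$, which is false.

Write $D_i=(\theta_i^m-1)R$, and let $d$ be the additive order of $1$ in $R/(\theta^m-1)$, so that $\nu_m=n/d$. As $d$ is fixed by the Galois group, it lies in every $D_i$. Comparing valuations at each prime ideal, we see that $D_0D_1D_2$ divides $d\prod_{i<j}(D_i+D_j)$. Taking norms and using Theorem \ref{gcd}, we obtain $n^3\leq d^3e^{o(m)}$.
\end{proof}

\subsection{Conjugating by periodic points}
We write $(x,y;m,k)$ for the matrix in \eqref{def_G}, and $x(g),y(g),m(g),k(g)$ for the coordinates of $g\in G$. We call $m(g)$ the \emph{height} of $g$. The multiplication is
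\begin{equation}\label{product}
(x,y;m,k)(x',y';m',k')=\bigl(x+\lambda^mx',\ y+\lambda^m(y'+kx');\ m+m',\ k+k'\bigr).
\end{equation}
For $z\in R$ put $a^z=(z,0;0,0)$ and $b^z=(0,z;0,0)$. Let $a=a^1$, $b=b^1$, $t=(0,0;1,0)$ and $u=(0,0;0,1)$. For $g=(x,y;m,k)$, $z\in R$ and $j\in\Z$, it follows from \eqref{product} that
\begin{equation}\label{conj_ab}
gb^zg^{-1}=b^{\lambda^mz},\qquad ga^zg^{-1}=a^{\lambda^mz}b^{k\lambda^mz},
\end{equation}
and
\begin{equation}\label{conj_g}
\begin{aligned}
a^zga^{-z}&=(x+(1-\lambda^m)z,\ y-k\lambda^mz;\ m,k),&\qquad tgt^{-1}&=(\lambda x,\lambda y;\ m,k),\\
b^zgb^{-z}&=(x,\ y+(1-\lambda^m)z;\ m,k),& u^jgu^{-j}&=(x,\ y+jx;\ m,k).
\end{aligned}
\end{equation}
In particular, $G$ is generated by $a$, $t$ and $u$. We have $G=K\rtimes\langle t\rangle$, where $K$ is the nilpotent group of elements of height $0$, and the periodic points of $t$ in $K$ form the subgroup $\langle u\rangle$.

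When $m(g)\geq1$, we define the ideal
\[
D(g)=x(g)R+(\lambda^{m(g)}-1)R .
\]

\begin{lem}[Periodic points give many conjugates]\label{many_conjugates}
Suppose $m=m(g)\geq1$. Then $b^zg\sim g$ for every $z\in\nu_mD(g)$.
\end{lem}

\begin{proof}
By the second line of \eqref{conj_g}, we have $b^zg\sim g$ whenever $z\in\Z x(g)+(\lambda^m-1)R$. Since $\nu_mR\subseteq\Z+(\lambda^m-1)R$, this subgroup contains $\nu_mD(g)$.
\end{proof}

\section{Paths in $G$}

Suppose that $G$ acts by isometries on a geodesic metric space $X$ with base point $o$. Put $|g|=\operatorname{dist}(o,go)$ and $B(r)=\{g\in G\mid|g|\leq r\}$. We call the action \emph{geometric} if every $B(r)$ is finite and there exists $\Delta\geq0$ such that every point of $X$ is within distance $\Delta$ of the orbit $Go$. We fix such an action throughout Sections 3 and 4. All constants may depend on it. By cutting a geodesic in two, we see that $r\mapsto|B(r+2\Delta)|$ is submultiplicative. Hence there exists $\alpha\geq0$ with
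\begin{equation}\label{ball}
|B(r)|=e^{\alpha r+o(r)}.
\end{equation}

\subsection{Tracks, cyclic permutations and insertions}
A \emph{track of length $r$} for $g$ is a sequence $1=g_0,g_1,\ldots,g_r=g$ in $G$ such that
\[
|g_i^{-1}g_j|\leq|i-j|+4\Delta\qquad\text{for all }i,j\in[r]_0 .
\]
Its \emph{heights} are the integers $m(g_i)$. If $r\in\N$ and $g\in B(r)$, then $g$ has a track of length $r$, even with $2\Delta$ in place of $4\Delta$: divide a geodesic from $o$ to $go$ into $r$ equal parts, and approximate the division points by points of $Go$.

Fix $C\in\N$ such that every $f\in B(1+4\Delta)$ satisfies $|m(f)|,|k(f)|\leq C$ and $x(f),y(f)\in R([-C,C],C)$. Thus $m$ and $k$ change by at most $C$ at each step of a track.

\begin{lem}\label{coordinates}
Let $r\geq1$, and suppose that $g$ has a track of length at most $r$ whose heights lie in $[h_1,h_2]$. Then $x(g),y(g)\in R([h_1-C,h_2+C],2C^2r^2)$.
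\end{lem}

\begin{proof}
Put $f_i=g_{i-1}^{-1}g_i$. By \eqref{product},
\[
x(g)=\sum_i\lambda^{m(g_{i-1})}x(f_i),\qquad y(g)=\sum_i\lambda^{m(g_{i-1})}\bigl(y(f_i)+k(g_{i-1})x(f_i)\bigr).
\]
The result follows since $|k(g_{i-1})|\leq Cr$.
\end{proof}

\begin{lem}[Cyclic permutation to the lowest point]\label{cyclic}
Let $r\in\N$, and let $g\in B(r)$ with $m(g)\geq0$. Then some conjugate of $g$ has a track of length $r$ whose heights are all non-negative.
\end{lem}

\begin{proof}
Take a track $(g_i)$ for $g$ with constant $2\Delta$, and extend it by $g_{r+i}=gg_i$ for $i\in[r]_0$. Then $|g_i^{-1}g_j|\leq|i-j|+4\Delta$ for all $i,j\in[2r]_0$. Choose $l\in[r]_0$ with $m(g_l)$ minimal. Since $m(g)\geq0$, we have $m(g_i)\geq m(g_l)$ for all $i\in[2r]_0$. Hence $(g_l^{-1}g_{l+i})_{i\in[r]_0}$ is a suitable track for $g_l^{-1}gg_l$.
\end{proof}

Suppose we are given a track $(g_i)$ for an element $g$ with $m(g)\geq0$. For $h\in[m(g)]_0$, let $i(h)$ be the least $i$ with $m(g_i)\geq h$, and define
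\begin{equation}\label{kappa}
\kappa_g(h)=k(g_{i(h)}).
\end{equation}
The function $i(h)$ is non-decreasing, $0\leq m(g_{i(h)})-h<C$, and $\kappa_g(0)=0$.

\begin{lem}[Each insertion has bounded cost]\label{insertion}
There exists $E>0$ with the following property. Let $g$ have a track of length $r$, let $m(g)\geq0$, and let $I\subseteq[m(g)]_0$ have $n$ elements. Put $Q=\sum_{h\in I}\kappa_g(h)\lambda^h$. Then $b^{P_I}g$ and $a^{P_I}b^{Q}g$ both lie in $B(r+E(n+1))$.
\end{lem}

\begin{proof}
Let $h_1<\cdots<h_n$ be the elements of $I$, and write $p_j=g_{i(h_j)}$. Let $f$ be either $a$ or $b$, and let $f_j=f^{z_j}$, where $z_j=\lambda^{h_j-m(p_j)}$. The elements $f_j$ lie in a fixed finite set. Therefore
\[
p_1f_1(p_1^{-1}p_2)f_2\cdots(p_{n-1}^{-1}p_n)f_n(p_n^{-1}g)=\Bigl(\prod_{j=1}^np_jf_jp_j^{-1}\Bigr)g
\]
has length at most $r+4\Delta(n+1)+\cO(n)$. By \eqref{conj_ab}, this element is $b^{P_I}g$ when $f=b$, and $a^{P_I}b^Qg$ when $f=a$.
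\end{proof}

Taking $g=t^n$ in Lemma \ref{insertion}, we find $2^{n+1}$ distinct elements of length $\cO(n)$. In particular, $\alpha>0$.

\subsection{Coarse differentiation}
The term $Q$ in Lemma \ref{insertion} depends on the track, and not only on $I$. To control it, we will show that at some scale the function $\kappa_g$ can be predicted from a small amount of information.

Let $T\geq2$, $s\geq1$ and $H\geq1$ be integers with $Ts\mid H$, and let $\kappa\colon[H]_0\to\Z$. The \emph{$s$-outline} of $\kappa$ is the function $\psi\colon[0,H]\to\mathbb{R}$ that takes the value $s\lfloor\kappa(h)/s\rfloor$ at each multiple $h$ of $Ts$, and is affine in between. The \emph{variation} of $\kappa$ on an interval is the sum of $|\kappa(h)-\kappa(h-1)|$ over the unit intervals $[h-1,h]$ that it contains.

\begin{lem}[Outlines are few, and accurate at some scale]\label{outline}
Let $V\geq1$ and $T\geq2$ be integers. There exists $J\in\N$ with the following property. Let $H$ be a positive multiple of $T^J$, and let $\mathcal{K}$ be the set of functions $\kappa\colon[H]_0\to\Z$ with $\kappa(0)=0$ and variation at most $VH$.
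\begin{enumerate}[(i)]
\item For each $s\in\{1,T,\ldots,T^{J-1}\}$, the functions in $\mathcal{K}$ have at most $(2e(VT+2))^{H/(Ts)}$ different $s$-outlines.
\item For each $\kappa\in\mathcal{K}$, there exists $s\in\{1,T,\ldots,T^{J-1}\}$ such that the $s$-outline $\psi$ of $\kappa$ satisfies $|\kappa(h)-\psi(h)|\leq10Vs$ for at least $H/4$ values of $h\in[H]_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put $N=H/(Ts)$. An outline is determined by the $N$ increments of $\lfloor\kappa/s\rfloor$ between consecutive multiples of $Ts$. Their absolute values sum to at most $VH/s+N=(VT+1)N$. So there are at most $2^N\binom{(VT+2)N}{N}\leq(2e(VT+2))^N$ outlines.

For (ii), let $\varphi(v)=\sqrt{1+v^2}$. For $\mathbf{v}=(v_1,\ldots,v_T)\in\mathbb{R}^T$ with mean $\bar v$, put
\[
\Phi(\mathbf{v})=\sum_{i=1}^T\varphi(v_i)-T\varphi(\bar v).
\]
By strict convexity $\Phi\geq0$, with equality only when all the $v_i$ are equal. By compactness, there exists $\varepsilon>0$ such that
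\begin{equation}\label{compact}
\sum_i|v_i|\leq4VT\ \text{ and }\ \Phi(\mathbf{v})<\varepsilon\quad\Longrightarrow\quad|v_i-\bar v|\leq1/T\ \text{ for all }i.
\end{equation}
Choose $J\geq4(1+V)T/\varepsilon$. For $j\in[J]_0$, let $\ell_j$ be the Euclidean length of the polygonal path through the points $(h,\kappa(h))$ with $T^j\mid h$. Then $(1+V)H\geq\ell_0\geq\cdots\geq\ell_J\geq0$, so there exists $j<J$ with $\ell_j-\ell_{j+1}\leq\varepsilon H/(4T)$. Put $s=T^j$.

Divide $[0,H]$ into \emph{windows} of length $Ts$, and each window into $T$ \emph{blocks} of length $s$. For a window $W$, let $\mathbf{v}_W$ list the slopes of the chords of $\kappa$ over its blocks. Then
\[
s\sum_W\Phi(\mathbf{v}_W)=\ell_j-\ell_{j+1}\leq\frac{\varepsilon H}{4T},
\]
so at most a quarter of the windows have $\Phi(\mathbf{v}_W)\geq\varepsilon$. Also, at most a quarter of the windows have variation greater than $4VTs$, and at most a quarter of the blocks have variation greater than $4Vs$. Discard all of these windows and blocks. At least a quarter of the blocks remain, and they contain at least $H/4$ integers.

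Let $h$ be an integer in a remaining block, and let $\chi$ be the chord of $\kappa$ over the window containing this block. By \eqref{compact}, we have $|\kappa-\chi|\leq s$ at the left end of the block. Each of $\kappa$ and $\chi$ changes by at most $4Vs$ inside the block, and $|\chi-\psi|\leq s$ on the window. Hence $|\kappa(h)-\psi(h)|\leq(8V+2)s\leq10Vs$.
\end{proof}

\section{Conjugacy growth rates}

We keep the notation of Section 3. Given $r\in\N$, we use Lemma \ref{cyclic} to choose one representative of each conjugacy class of non-negative height that meets $B(r)$, together with a track for it of length $r$ whose heights are non-negative. Let $\cX=\cX(r)$ be the set of these representatives, and for $g\in\cX$ let $H(g)$ be the greatest height on its track. Since inversion preserves $B(r)$, we have
\begin{equation}\label{reduce}
c(B(r))\leq2|\cX|.
\end{equation}

Intuitively, if $\cX$ had the same growth rate as the ball, then by making sparse insertions in its elements we could produce more elements than a slightly larger ball contains. The right kind of insertion depends on the element. Choose $\eta>0$, and then $\delta\in(0,\eta)$, such that
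\[
12\eta\log\lambda<\alpha\qquad\text{and}\qquad\log(\eta/\delta)=2E\alpha+2 .
\]
Then $\cX$ is the union of the following four sets:
\begin{align*}
\cX_1&=\{g\in\cX\mid H(g)\leq2\eta r\},\\
\cX_2&=\{g\in\cX\mid H(g)-m(g)\geq\eta r\},\\
\cX_3&=\{g\in\cX\mid m(g)\geq\eta r,\ [R:D(g)]\leq e^{\delta r}\},\\
\cX_4&=\{g\in\cX\mid m(g)\geq\eta r,\ [R:D(g)]>e^{\delta r}\}.
\end{align*}
We will bound each in turn, assuming as we may that it is non-empty and that $r$ is large. Put $n=\lfloor\delta r\rfloor$, and let $\cI$ be the family of $n$-element subsets of $[\lfloor\eta r\rfloor]_0$. Then
\begin{equation}\label{patterns}
|\cI|\geq(\eta r/n)^n\geq e^{(2E\alpha+2)n}.
\end{equation}

\begin{lem}[Few tracks stay low]\label{X1}
We have $|\cX_1|\leq r^{\cO(1)}\lambda^{12\eta r}$.
\end{lem}

\begin{proof}
There are $\cO(r^2)$ possibilities for $(m(g),k(g))$. By Lemma \ref{coordinates} and Lemma \ref{boxes}(i), there are $\cO(r^6\lambda^{6\eta r})$ possibilities for each of $x(g)$ and $y(g)$.
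\end{proof}

\begin{lem}[Few tracks come back down]\label{X2}
We have $|\cX_2|\leq e^{(\alpha-2\delta)r+o(r)}$.
\end{lem}

\begin{proof}
For $g\in\cX_2$ with track $(g_i)$, let $j$ be the first index with $m(g_j)=H(g)$. Put $p=g_j$ and $q=g^{-1}g_j$, so that $g=pq^{-1}$. Choose a subset $\cX'\subseteq\cX_2$ with $|\cX_2|\ll r^3|\cX'|$ on which $m=m(g)$, $H=H(g)$ and $k(q)$ are constant.

The element $p$ has height $H$, and has a track of length $j$ with heights in $[0,H]$. The element $q$ has height $H-m$, and has the track $(g^{-1}g_{r-i})_{i\in[r-j]_0}$, with heights in $[-m,H-m]$. For $I\in\cI$ we have $I\subseteq[H-m]_0$ and $I+m\subseteq[H]_0$. Define
\[
q_I=b^{P_I}q,\qquad p_I=b^{\lambda^mP_I}p .
\]
By Lemma \ref{insertion}, we have $q_Ip_I\in B(r+2E(n+1))$. By \eqref{conj_ab},
\[
p_Iq_I^{-1}=b^{\lambda^mP_I}gb^{-P_I}=g .
\]
So the pair $(q_I,p_I)$ determines $g$, hence $q$, and hence $I$.

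We claim that the product $q_Ip_I$ determines this pair up to $r^{\cO(1)}$ possibilities. By \eqref{product},
\begin{align*}
\lambda^{m-H}x(q_Ip_I)&=\lambda^{m-H}x(q_I)+x(p_I),\\
\lambda^{m-H}y(q_Ip_I)&=\lambda^{m-H}y(q_I)+\bigl(y(p_I)+k(q)x(p_I)\bigr).
\end{align*}
By Lemma \ref{coordinates}, there exists $w=\cO(r^3)$ such that, in each line, the first summand lies in $R((-\infty,C],w)$ and the second lies in $R([-C,\infty),w)$. If an element of $R$ has two decompositions of this kind, then the difference of the first summands lies in $R((-\infty,C],2w)\cap R([-C,\infty),2w)$. By Lemma \ref{boxes}(iii), the product $q_Ip_I$ therefore leaves $\cO(r^9)$ possibilities for each of $x(q_I)$ and $y(q_I)$. The other two coordinates of $q_I$ are constant, which proves the claim.

It follows that $|\cX'||\cI|\leq r^{\cO(1)}|B(r+2E(n+1))|$. By \eqref{ball} and \eqref{patterns}, we get $|\cX_2|\leq e^{\alpha r-2n+o(r)}$.
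\end{proof}

The next lemma is where the periodic points are used.

\begin{lem}[Elements with many conjugates]\label{X3}
We have $|\cX_3|\leq e^{(\alpha-\delta)r+o(r)}$.
\end{lem}

\begin{proof}
Every $g\in\cX_3$ satisfies $\eta r\leq m(g)\leq Cr$. By Lemma \ref{arith}, there is a subset $\cX'\subseteq\cX_3$ with $|\cX_3|\leq e^{o(r)}|\cX'|$ on which $m=m(g)$ and $D=D(g)$ are constant. By the same lemma,
\[
[R:\nu_mD]\leq\nu_m^3[R:D]\leq e^{\delta r+o(r)}.
\]
So there is a subfamily $\cI'\subseteq\cI$ with $|\cI|\leq e^{\delta r+o(r)}|\cI'|$ such that the sums $P_I$, for $I\in\cI'$, are all congruent modulo $\nu_mD$.

By Lemma \ref{insertion}, the map $(g,I)\mapsto b^{P_I}g$ sends $\cX'\times\cI'$ into $B(r+E(n+1))$. Suppose $b^{P_I}g=b^{P_{I'}}g'$. Then $g'=b^{P_I-P_{I'}}g\sim g$ by Lemma \ref{many_conjugates}. Distinct elements of $\cX$ are not conjugate, so $g=g'$, and then $I=I'$. The map is therefore injective, and \eqref{ball} and \eqref{patterns} give
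\[
|\cX_3|\leq\exp\bigl(\alpha r+E\alpha n-(2E\alpha+2)n+\delta r+o(r)\bigr)\leq e^{(\alpha-\delta)r+o(r)}.\qedhere
\]
\end{proof}

It remains to deal with the elements for which Lemma \ref{many_conjugates} gives too little. Their $x$-coordinates lie in ideals of exponentially large index, and we show that this is rare.

\begin{lem}[The exceptional elements are rare]\label{X4}
There exists $\beta>0$ such that $|\cX_4|\leq e^{(\alpha-\beta)r+o(r)}$.
\end{lem}

\begin{proof}
We first choose some constants, none of which depends on $r$. Let $\xi\in(0,\eta]$ satisfy $3\xi\log\lambda<\delta$, and put $V=\lceil2C/\xi\rceil$. Let $L$ be an integer so large that
\begin{equation}\label{choice_L}
L\geq168Ve^{E\alpha+1}\qquad\text{and}\qquad2e(VL^2+2)\leq2^L .
\end{equation}
Put $T=L^2$, and let $J$ be given by Lemma \ref{outline}.

Let $H$ be the largest multiple of $T^J$ with $H\leq\xi r$. For large $r$ we have $H\geq\xi r/2$. For $g\in\cX_4$, the function $\kappa_g$ of \eqref{kappa} is defined on $[H]_0$, and its variation there is at most $Cr\leq VH$. Let $s(g)$ be a scale given by Lemma \ref{outline}(ii). By Lemma \ref{arith}, at the cost of a factor $e^{o(r)}$ we may pass to a subset of $\cX_4$ on which $D=D(g)$ and $s=s(g)$ are constant. Put
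\[
n'=\frac{H}{Ls}=L\cdot\frac{H}{Ts}.
\]
This is an integer with $H/T^J\leq n'\leq H/4$. By Lemma \ref{outline}(i) and \eqref{choice_L}, the functions $\kappa_g$ have at most $2^{n'}$ different $s$-outlines. We thus obtain a subset $\cX'$ on which the $s$-outline $\psi$ is also constant, with
\[
|\cX_4|\leq2^{n'}e^{o(r)}|\cX'|.
\]

Call a pair $(g,I)$ \emph{admissible} if $g\in\cX'$ and $I$ is an $n'$-element subset of $[H]_0$ such that $|\kappa_g(h)-\psi(h)|\leq10Vs$ for all $h\in I$. By the choice of $s$, each $g\in\cX'$ occurs in at least $(H/(4n'))^{n'}=(Ls/4)^{n'}$ admissible pairs. To an admissible pair we associate the element
\[
g_I=a^{P_I}b^Qg,\qquad\text{where }Q=\sum_{h\in I}\kappa_g(h)\lambda^h.
\]
By Lemma \ref{insertion}, it lies in $B(r+E(n'+1))$.

We now bound the number of admissible pairs that give the same element. Since $x(g)\in D$, we have $x(g_I)\equiv P_I\pmod D$. If two distinct subsets $I,I'\subseteq[H]_0$ satisfied $P_I\equiv P_{I'}\pmod D$, then Lemma \ref{boxes}(ii) would give
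\[
e^{\delta r}<[R:D]\leq\lambda^{3\xi r}(\xi r+1)^3,
\]
which is false for large $r$. Hence $g_I$ determines $I$. For $h\in I$, the integer $\kappa_g(h)$ is within $10Vs$ of $\psi(h)$, so there are at most $(21Vs)^{n'}$ possibilities for $Q$. Finally, $g_I$, $I$ and $Q$ together determine $g$. Therefore
\[
|\cX'|(Ls/4)^{n'}\leq(21Vs)^{n'}|B(r+E(n'+1))|.
\]
By \eqref{ball} and \eqref{choice_L}, we conclude that
\[
|\cX_4|\leq\Bigl(\frac{168V}{L}\Bigr)^{n'}e^{\alpha r+E\alpha n'+o(r)}\leq e^{\alpha r-n'+o(r)}.
\]
So we may take $\beta=\xi/(2T^J)$.
\end{proof}

We can now prove a stronger form of Theorem \ref{main_thm}.

\begin{thm}\label{main_stronger}
Let $\lambda\in\{2,\theta\}$. For every geometric action of $G_\lambda$ on a geodesic metric space,
\[
\limsup_{r\to\infty}\frac{\log c(B(r))}{r}<\lim_{r\to\infty}\frac{\log|B(r)|}{r}.
\]
\end{thm}

\begin{proof}
By monotonicity it suffices to consider integers $r$. By \eqref{reduce} and Lemmas \ref{X1}--\ref{X4}, the left-hand side is at most $\max\{12\eta\log\lambda,\ \alpha-\delta,\ \alpha-\beta\}$, which is less than $\alpha$.
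\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Apply Theorem \ref{main_stronger} to the Cayley graph of $G_\lambda$ with respect to $S$, for which $B(r)=S^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{manifold}]
In $G_\theta=\Z^6\rtimes\Z^2$, the group $\Z^2$ acts linearly on $\Z^6$, and hence on the torus $\mathbb{R}^6/\Z^6$. The associated torus bundle over $\mathbb{R}^2/\Z^2$ has fundamental group $G_\theta$. For any Riemannian metric on it, the action of $G_\theta$ on the universal cover is geometric, and $\alpha=h_{\mathrm{vol}}$. A loop of length at most $r$ has a lift starting within distance $\Delta$ of $o$, so its conjugacy class meets $B(r+2\Delta)$. Thus $n(r)\leq c(B(r+2\Delta))$, and Theorem \ref{main_stronger} applies.
\end{proof}

\section{Dependence on the generating set}

\begin{proof}[Proof of Theorem \ref{explicit}]
For (i), let $\lambda=2$ and
\[
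S=\{1,u^{\pm1}\}\cup\bigl\{(a^ib^jt)^{\pm1}\bigm| i,j\in\{0,1\}\bigr\}.
\]
The products of $r$ generators of the form $a^ib^jt$ are the elements $(x,y;r,0)$, where $x$ and $y$ are integers in $[0,2^r)$. So $|S^r|\geq4^r$. By \eqref{conj_g}, the residue of $x$ modulo $2^r-1$, taken up to multiplication by powers of $2$, is an invariant of the conjugacy class of such an element. So $c(S^r)\geq(2^r-1)/r$.

We turn to the upper bounds. The prefixes of a word of length $r$ form a track, and the height changes by at most $1$ at each step. By Lemma \ref{coordinates}, the words whose heights lie in a given interval of length $l$ represent at most $r^{\cO(1)}4^l$ elements. We can always take $l=r$, so $\alpha_S=\log4$. For elements of height $0$ we can take $l=r/2$, so $S^r$ contains at most $r^{\cO(1)}2^r$ of them.

Now fix $m$ and $k$ with $1\leq m\leq r$ and $|k|\leq r$, and put $M=2^m-1$. By \eqref{conj_g}, any element with these last two coordinates is conjugate to one with $x\in\{1,\ldots,M\}$. By Lemma \ref{many_conjugates}, its conjugacy class then depends only on $x$ and the residue of $y$ modulo $\gcd(x,M)$. The number of such classes is therefore at most
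\[
\sum_{x=1}^M\gcd(x,M)\leq M\tau(M)\leq2^{r+o(r)}.
\]
Negative heights are dealt with by inversion. Hence $c(S^r)=2^{r+o(r)}$.

For (ii), let $U$ be a finite symmetric generating set of $F_2$ containing the identity, and let $\Sigma_U=(S\times\{1\})\cup(\{1\}\times U)$. Then $\Sigma_U^r=\bigcup_{i=0}^rS^i\times U^{r-i}$, and so
\[
\max\{c(S^r),c(U^r)\}\leq c(\Sigma_U^r)\leq\sum_{i=0}^rc(S^i)c(U^{r-i}).
\]
The same inequalities hold with cardinalities in place of $c$. Let $U_0$ be the standard generating set of $F_2$. Its growth rate and conjugacy growth rate both equal $\log3$, as one sees by counting cyclically reduced words. For $\Sigma=\Sigma_{U_0}$ we get $\up_\Sigma=\log3$ and $\alpha_\Sigma=\log4$. For $U=U_0^2$ both rates of $F_2$ equal $\log9$, so for $\Sigma'=\Sigma_{U_0^2}$ we get $\lo_{\Sigma'}=\alpha_{\Sigma'}=\log9$.
\end{proof}

\section{Conjugacy growth in positive characteristic}

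This section contains the proof of Theorem \ref{no_limit}, and its notation is independent of the previous sections. Let $N=27$, and in $\F_3(z)$ put
\[
\lambda=1+z,\quad\mu=1-z,\quad R_1=\F_3[\lambda^{\pm1}],\quad R_2=\F_3[\mu^{\pm1}],\quad R_3=\F_3[\lambda^{\pm1},\mu^{\pm1}].
\]
Each $R_i$ is a localisation of $\F_3[z]$. So, for a non-zero polynomial $f$, we have $R_i/(f)=\F_3[z]/(f')$ for some divisor $f'$ of $f$. Consider the group
\[
\Lambda=\left\{\ell=\begin{pmatrix}1&f_1&p\\0&\lambda^m&f_2\\0&0&1\end{pmatrix}\;\middle|\;f_1,f_2,p\in R_1,\ m\in\Z\right\},
\]
which is of a type introduced by Hall \cite{Hall}. We call $m$ the \emph{height} of $\ell$. The group $\Lambda$ is generated by $t=\operatorname{diag}(1,\lambda,1)$ and the elementary matrices $e_{12}(1)$ and $e_{23}(1)$. The subgroup $\cP=\{e_{13}(p)\mid p\in R_1\}$ is central in $\Lambda$. It will play the part that the periodic points $\langle u\rangle$ played in $G_\lambda$.

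Let $V=V_1\oplus V_2$, where $V_1=R_1\oplus R_1\oplus R_1$ and $V_2=R_3\oplus R_3\oplus R_2$ are written as column vectors. An element $\ell\in\Lambda$ of height $m$ acts on $V$ by
\[
\ell\cdot(v_1,v_2)=(\lambda^{Nm}\ell v_1,\ \mu^{Nm}\ell v_2).
\]
Our group is $\Gamma=V\rtimes\Lambda$. It embeds in the upper triangular subgroup of $GL(5,\F_3(z))$ via
\[
(v_1,v_2)\ell\longmapsto\begin{pmatrix}I_3&v_1&v_2\\0&1&0\\0&0&1\end{pmatrix}\begin{pmatrix}\ell&0&0\\0&\lambda^{-Nm}&0\\0&0&\mu^{-Nm}\end{pmatrix}.
\]
Let $\Omega\subseteq V$ be the set of vectors whose six entries are polynomials of degree less than $N$, and let
\[
S=\{1,\ e_{12}(1)^{\pm1},\ e_{23}(1)^{\pm1}\}\cup\{(vt)^{\pm1}\mid v\in\Omega\}.
\]
This set generates $\Gamma$. Indeed, $\langle S\rangle$ contains $\Lambda$ and $\Omega$. Applying powers of $t$ to $\Omega$ and taking sums, we obtain all vectors supported on the third entries of $V_1$ and $V_2$. Applying the matrices $e_{13}(f)$ and $e_{23}(f)$ to these, we obtain the rest of $V$.

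For $\ell\in\Lambda$, put $W_\ell=V/(\ell-1)V$. As in any semidirect product with abelian kernel, $v\ell\sim v'\ell$ if and only if the images of $v$ and $v'$ in $W_\ell$ lie in the same orbit of the centraliser of $\ell$ in $\Lambda$. For $m\geq1$, let
\[
d_m=\deg\gcd(\lambda^m-1,\mu^m-1).
\]
Silverman \cite{Silverman} observed that such degrees behave irregularly in positive characteristic, in contrast with Theorem \ref{gcd}. In our case $d_m=m$ when $m$ is a power of $3$, whereas we have the following:

\begin{lem}\label{small_gcd}
Let $q$ be a power of $3$ and let $m\geq2q$. Then $d_m\leq2m-3q$.
\end{lem}

\begin{proof}
Write $m=2q+j$ and $Z=z^q$. There are non-zero polynomials $A$ and $B$ of degree $m-d_m$ with $A(\lambda^m-1)=B(\mu^m-1)$, i.e.
\[
A\lambda^j(1+2Z+Z^2)-B\mu^j(1-2Z+Z^2)=A-B .
\]
Suppose $d_m>2m-3q$. Then $A\lambda^j$ and $B\mu^j$ have degree less than $q$, so we may compare the coefficients of the powers of $Z$. Those of $Z^2$ give $A\lambda^j=B\mu^j$, and those of $Z$ give $A\lambda^j=-B\mu^j$. So $A=0$, which is a contradiction.
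\end{proof}

\begin{lem}[A small common divisor gives few classes]\label{few_classes}
Let $\ell\in\Lambda$ have height $m\geq1$. Then $c(V\ell)\leq3^{N(4m+d_m)+2m+o(m)}$, where the error term depends only on $m$.
\end{lem}

\begin{proof}
Put $M_1=\lambda^{Nm}-1$ and $M_2=\mu^{Nm}-1$. The map $\ell-1$ is triangular on $V$. Its diagonal parts on the first, second and third entries are multiplication by
\[
(M_1,M_2),\qquad\bigl(\lambda^{(N+1)m}-1,\ (\lambda\mu^N)^m-1\bigr),\qquad(M_1,M_2)
\]
respectively, and these are injective. By the snake lemma, $W_\ell$ has a filtration whose factors are the three cokernels. In particular, the first entries give a subgroup
\[
Y=R_1/(M_1)\times R_3/(M_2)\subseteq W_\ell,\qquad\text{with}\quad[W_\ell:Y]\leq3^{(4N+2)m}.
\]

Let $\bar\cP$ be the image of $R_1$ in the ring $Y$. We have $Y=\F_3[z]/(M_1')\times\F_3[z]/(M_2')$ with $M_i'\mid M_i$, and the image of $\F_3[z]$ in this product has index $3^{\deg\gcd(M_1',M_2')}$. Since $N$ is a power of $3$, we have $M_1=(\lambda^m-1)^N$ and $M_2=(\mu^m-1)^N$. Therefore $[Y:\bar\cP]\leq3^{Nd_m}$.

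The matrix $e_{13}(p)$ adds $p$ times the third entries of a vector to its first entries. So $\cP$ acts on $W_\ell$ through the additive group of $\bar\cP$. As $R_1\times R_2$ maps onto $Y$, the image of $e_{13}(p)-1$ on $W_\ell$ is $pY$. Hence $e_{13}(p)$ has $|W_\ell|/|pY|\leq|W_\ell|/|p\bar\cP|$ fixed points. By Burnside's lemma, the number of orbits of $\cP$ on $W_\ell$ is at most
\[
\frac{|W_\ell|}{|\bar\cP|}\sum_{p\in\bar\cP}\frac1{|p\bar\cP|}.
\]
An ideal $D$ of $\bar\cP$ has at most $|D|$ generators, so the sum is at most the number of ideals of $\bar\cP$. This ring is a quotient of $\F_3[z]/(M_1M_2)$, and so it has $e^{o(m)}$ ideals by the divisor bound in $\F_3[z]$. Since $\cP$ centralises $\ell$, the number of its orbits is an upper bound for $c(V\ell)$, and the result follows.
\end{proof}

\begin{lem}\label{height_zero}
For large $r$, the ball $S^r$ contains at most $3^{95r}$ elements $v\ell$ with $\ell$ of height $0$.
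\end{lem}

\begin{proof}
The image of $S$ in $\Lambda$ has seven elements, so there are at most $7^r$ possibilities for $\ell$. Write $v\ell$ as a product of $r$ elements of $S$, and let $\ell_0,\ldots,\ell_r$ be the images in $\Lambda$ of its prefixes. Then $v$ is a sum of vectors $\ell_i\cdot v'$ with $v'\in\Omega$. The entries of the matrices $\ell_i$ are linear combinations of the powers $\lambda^j$ with $|j|\leq r$. Their heights lie in an interval $[h,h+r/2]$, for some integer $h\in[-r,0]$. So each entry of $v$ is $\lambda^{Nh-r}$ (in $V_1$) or $\mu^{Nh}\lambda^{-r}$ (in $V_2$) times a polynomial of degree less than $Nr/2+2r+N$. Altogether there are $\cO(r\,7^r3^{(3N+12)r})=\cO(r\,7^r3^{93r})$ possibilities.
\end{proof}

\begin{lem}[Powers of $3$ give many classes]\label{many_classes}
If $m$ is a power of $3$, then $c(S^m)\geq3^{5Nm}/m$.
\end{lem}

\begin{proof}
The ball $S^m$ contains $vt^m$ for every $v$ in the subgroup $\Omega_m=\sum_{i=0}^{m-1}t^i\cdot\Omega$. The element $t$ multiplies the entries of $V_1$ by $\lambda^N,\lambda^{N+1},\lambda^N$, and those of $V_2$ by $\mu^N,\lambda\mu^N,\mu^N$. Let $\omega$ be one of these six multipliers. The corresponding entry of a vector in $\Omega_m$ has the form $\sum_{i<m}f_i\omega^i$ with $\deg f_i<N\leq\deg\omega$. This polynomial determines the $f_i$, and has degree less than $m\deg\omega$. In particular, $|\Omega_m|=3^{6Nm}$.

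Since $Nm$ is a power of $3$, we have
\begin{equation}\label{frobenius}
\lambda^{Nm}-1=z^{Nm}\qquad\text{and}\qquad\mu^{Nm}-1=-z^{Nm}.
\end{equation}
For each of the six entries, $\omega^m-1$ is coprime to the polynomials that are inverted in the relevant ring $R_i$. This follows from \eqref{frobenius} for the first and third entries, and is clear for the second. So a polynomial of degree less than $m\deg\omega$ that lies in $(\omega^m-1)R_i$ is zero. Hence $\Omega_m$ injects into $W_{t^m}$.

The centraliser of $t^m$ in $\Lambda$ is $\cP\times\langle t\rangle$. The element $t^m$ acts trivially on $W_{t^m}$, and by \eqref{frobenius} so does $e_{13}(p)$ for every $p\in z^{Nm}R_1$. Every orbit of the centraliser therefore has at most $m3^{Nm}$ elements, and so $\Omega_m$ meets at least $3^{5Nm}/m$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no_limit}]
Lemma \ref{many_classes} gives $\up_S\geq5N\log3=135\log3$.

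Now let $q$ be a power of $3$, let $r=\lfloor9q/4\rfloor$, and let $1\leq m\leq r$. If $m\leq2q$, then $4m+d_m\leq5m\leq10q$. Otherwise, Lemma \ref{small_gcd} gives $4m+d_m\leq6m-3q\leq21q/2$. In both cases $4m+d_m\leq14(r+1)/3$. By Lemma \ref{few_classes} and inversion, it follows that
\[
c(V\ell)\leq3^{126r+2r+o(r)}
\]
for every $\ell$ whose height is non-zero and at most $r$ in absolute value. The ball $S^r$ meets at most $7^r$ cosets of $V$, all of height at most $r$ in absolute value. Together with Lemma \ref{height_zero}, this gives
\[
c(S^r)\leq7^r3^{128r+o(r)}+3^{95r}\leq3^{130r}
\]
when $q$ is large. Hence $\lo_S\leq130\log3$.
\end{proof}

\end{document}
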